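\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={155mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic total Betti numbers and the volume]
{The asymptotic total Betti number of a line bundle is its volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ancona and Cao measure the growth of the total Betti numbers of the
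hypersurfaces in $|mL|$ by an invariant $\beta(L)$. For a big line bundle $L$
on a normal complex projective variety, they showed that $\beta(L)\geq\vol(L)$,
with equality if $L$ has a rational Zariski decomposition. We give a short
proof that $\beta(L)=\vol(L)$ for every line bundle on every complex projective
variety. The upper bound, which previously rested on the theory of perverse
sheaves, is obtained by integrating by parts and counting sections.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to compute, by a direct argument, the following
invariant of M.~Ancona and J.~Cao \cite{AC}. All varieties are complex, reduced
and irreducible, and tensor products of line bundles are written additively.

\begin{defn}\label{def beta}
For a line bundle $L$ on a projective variety $X$ of dimension $n\geq1$, set
$$\beta(L):=\limsup_{m\to+\infty}\frac1{m^n}\sup_{Z\in|mL|}b_*(Z),$$
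where $b_*=\sum_i b_i$ is the total Betti number and $\sup\emptyset=0$.
\end{defn}

As in \cite{AC}, Betti numbers have rational coefficients by default.
Section~\ref{sec fields} shows that the results hold over every coefficient
field.

\medskip

\noindent The main results of \cite{AC} compare $\beta(L)$ with the volume
$$\vol(L)=\limsup_{k\to+\infty}\frac{n!}{k^n}\dim H^0(X,kL).$$
They state that $\beta(L)\geq\vol(L)$ if $X$ is normal and $L$ is big
\cite[Theorem 1.4]{AC}, and that equality holds if moreover $L$ has a rational
Zariski decomposition \cite[Theorem 1.5]{AC}. Our proof needs none of these
hypotheses.

\begin{thm}\label{main}
For every line bundle $L$ on a projective variety $X$ of dimension $n\geq1$,
$$\beta(L)=\vol(L).$$
Moreover, the $\limsup$ defining $\beta(L)$ is a limit, and there is a constant
$C$ such that
\begin{equation}\label{upper}
b_*(Z)\leq\vol(L)\,m^n+Cm^{n-1}
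\end{equation}
for all large $m$ and all $Z\in|mL|$.
\end{thm}

This answers both questions of \cite[Remark 3.5]{AC} affirmatively. The formal
properties of $\beta$, which \cite{AC} establishes on the way to the comparison
with the volume, now become consequences of it:

\begin{cor}\label{formal}
The invariant $\beta(L)$ depends only on the numerical class of $L$, is
unchanged by pull-back under birational morphisms of projective varieties, and
is positive exactly when $L$ is big. It extends to a continuous function on
$N^1(X)_\R$, positively homogeneous of degree $n$.
\end{cor}

For $X=\PP^n$, the bound \eqref{upper} is due to L.~Maxim, L.~P\u{a}unescu and
M.~Tib\u{a}r \cite{MPT} and to D.~Wan and D.~Zhang \cite{WZ}. For very ample
$L$, it was proved by X.~Pan, D.~Zhang and X.~Zhang \cite{PZZ} when $X$ is a
local complete intersection, and with $3\,\vol(L)$ in place of $\vol(L)$ for
arbitrary $X$. Their proof uses degenerations of perverse sheaves and
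characteristic classes of constructible complexes; unlike ours, it also works
in positive characteristic. Ancona and Cao take that theorem as an input. They
pass from ample to big line bundles by proving that $\beta$ is monotone,
homogeneous, continuous and birationally invariant.

We use no result of \cite{AC}, \cite{MPT}, \cite{PZZ} or \cite{WZ}. Besides
basic algebraic topology, our upper bound requires only Grothendieck's algebraic
de Rham theorem and the homogeneity and continuity of the volume. The lower
bound follows the strategy of \cite{AC}: take a Fujita approximation and neglect
a fixed subvariety. It is concluded by the classical formula for the Euler
characteristic of a smooth divisor.

\subsubsection*{Why is the volume an upper bound?}
Informally, the reason is the following. Remove from $X$ a fixed ample divisor
$D$, so that what remains has \'etale coordinates $x_1,\dots,x_n$, and let
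$V=X\setminus(Z\cup D)$. Choose regular functions $g_1,\dots,g_b$ on $V$ such
that the forms $g_j\,dx_1\wedge\dots\wedge dx_n$ give a basis of $H^n(V,\CC)$.
Integration by parts shows that all the derivatives $\partial^\alpha g_j$ are
linearly independent. About $b\,k^n/n!$ of them have order at most $k$. On the
other hand, if $D$ is large enough, each differentiation adds at most $Z+2D$ to
the poles. Hence $b\leq\vol(Z+2D)$, however singular $Z$ may be.
Lemma~\ref{weyl} carries out this count in all cohomological degrees at once.

\section*{AI Disclosure}
This note, including its proofs, was written by an AI system.

\section{Properties of hypersurface complements}\label{sec complements}

This section contains the main estimate. We prove an inequality for modules
over the Weyl algebra (Section~\ref{sec weyl}), apply it to the functions on the
complement of a hypersurface (Section~\ref{sec affine}), and deduce that fixed
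subvarieties are negligible (Section~\ref{sec negligible}).

For a locally closed algebraic subset $W$ of a projective variety, put
$b_c(W)=\sum_i\dim H^i_c(W)$. We have $b_c(W)=b_*(W)$ if $W$ is compact, and
also, by Poincar\'e duality, if $W$ is smooth. If $W$ is the disjoint union of
$W_1$ and $W_2$, one of which is closed in $W$, then the long exact sequence of
compactly supported cohomology gives
\begin{equation}\label{triangle}
|b_c(W)-b_c(W_1)|\leq b_c(W_2),\qquad |b_c(W_1)-b_c(W_2)|\leq b_c(W).
\end{equation}
If $s$ is a section of a line bundle on the ambient variety, we write $Z(s)$ for
its zero set and $W_s=W\setminus Z(s)$.

\subsection{Modules over the Weyl algebra}\label{sec weyl}
Let $A_n=\CC\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ be the
algebra of differential operators with polynomial coefficients. By a
\emph{filtered $A_n$-module} we mean a left module $M$ with finite-dimensional
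subspaces $F_0M\subset F_1M\subset\cdots$ whose union is $M$, such that every
$x_i$ and every $\partial_i$ maps $F_kM$ into $F_{k+1}M$. We set
$$e(M)=\liminf_{k\to+\infty}\frac{n!}{k^n}\dim F_kM .$$
The de Rham complex of $M$ is $M\otimes\bigwedge^\bullet(dx_1,\dots,dx_n)$, with
differential $\sum_i dx_i\wedge\partial_i$. Let $h(M)$ be the sum of the
dimensions of its cohomology groups. Both $e(M)$ and $h(M)$ are allowed to be
infinite.

The next lemma is a quantitative form of the finiteness of the de Rham
cohomology of holonomic modules. Its method, which is to count dimensions while
passing to the kernel and cokernel of one operator at a time, is J.~Bernstein's
\cite{Ber}; see \cite[Chapter 1]{Bj}, and \cite[Section 3.2]{AGM} for a related
bound on spaces of solutions. We claim no novelty for the lemma. Since the exact
constant matters here, we prove it from scratch.

\begin{lemma}\label{weyl}
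Every filtered $A_n$-module $M$ satisfies $h(M)\leq e(M)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, both sides equal $\dim M$. For $n\geq1$,
write $x=x_n$ and $\partial=\partial_n$. The spaces $M'=\ker(\partial:M\to M)$
and $M''=M/\partial M$ are $A_{n-1}$-modules, filtered by the intersections with
the $F_kM$ and by their images. Put $P=M'\oplus M''$. By induction
$h(P)\leq e(P)$, so it is enough to show that $h(M)\leq h(P)$ and
$e(P)\leq e(M)$.

Let $\Omega(\cdot)$ denote the de Rham complex in the first $n-1$ variables. The
de Rham complex of $M$ is the last term of the chain of subcomplexes
$$\Omega(M')\ \subset\ \Omega(M)\oplus dx\wedge\Omega(\partial M)\ \subset\
\Omega(M)\oplus dx\wedge\Omega(M).$$
The quotient of the second by the first is acyclic, because
$\partial:M/M'\to\partial M$ is an isomorphism. The quotient of the third by the
second is a shift of $\Omega(M'')$. Hence $h(M)\leq h(M')+h(M'')=h(P)$.

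By lifting a basis of $M''$ adapted to its filtration, choose a complement $S$
of $\partial M$ in $M$ such that $S\cap F_kM$ maps isomorphically onto $F_kM''$
for every $k$. We claim that a finite relation
\begin{equation}\label{relation}
\sum_{a\geq0}x^au_a+\sum_{a\geq0}\partial^av_a=0,\qquad u_a\in M',\ v_a\in S,
\end{equation}
forces all the $u_a$ and $v_a$ to vanish. Indeed, for $u\in M'$, $v\in M$ and
$r\geq0$, the Leibniz rule gives the following congruences modulo $\partial M$:
$$x^ru=\frac{\partial(x^{r+1}u)}{r+1}\equiv0,\qquad
x^r\partial^av\equiv(-1)^a\,\frac{d^a(x^r)}{dx^a}\,v .$$
If some $v_a$ is nonzero, let $r$ be the least such index. Multiplying
\eqref{relation} by $x^r$, we get $(-1)^r\,r!\,v_r\equiv0$, which contradicts
$S\cap\partial M=0$. So all the $v_a$ vanish. If some $u_a$ is nonzero, let $r$
be the greatest such index. Applying $\partial^r$ to \eqref{relation}, we get
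$r!\,u_r=0$, again a contradiction. The claim follows.

Letting $u_a$ range over $F_{k-a}M'$ and $v_a$ over $S\cap F_{k-a}M$, for
$0\leq a\leq k$, we conclude that
$$\dim F_kM\geq\sum_{j=0}^k\dim F_jP .$$
If $c<e(P)$, then $\dim F_jP\geq c\,j^{n-1}/(n-1)!$ for all large $j$, so the
sum is at least $c\,k^n/n!-O(k^{n-1})$. Therefore $e(M)\geq e(P)$.
\end{proof}

\subsection{An affine bound}\label{sec affine}
We now apply Lemma~\ref{weyl} to a filtration by order of poles, modelled on the
one used in \cite{Ber} for $\CC[x_1,\dots,x_n,1/f]$. Note that the divisor $D$
below depends neither on $G$ nor on $s$.

\begin{proposition}\label{affine}
Let $Y$ be a projective variety and $T\subsetneq Y$ a closed algebraic subset.
There is an effective Cartier divisor $D$ on $Y$, whose support contains $T$,
such that $U=Y\setminus D$ is smooth and affine and
$$b_c(U_s)\leq\vol(G+2D)$$
for every line bundle $G$ on $Y$ and every $s\in H^0(Y,G)$.
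\end{proposition}

\begin{proof}
Let $d=\dim Y$. If $d=0$, the volume is $1$ and we take $D=0$. Otherwise, choose
a transcendence basis $x_1,\dots,x_d$ of $\CC(Y)$, and let
$\partial_1,\dots,\partial_d$ be the commuting derivations of $\CC(Y)$ defined by
$\partial_ix_j=\delta_{ij}$. Choose an ample effective Cartier divisor $D_0$
containing $T$, such that the affine variety $U=Y\setminus D_0$ is smooth and the
functions $x_i$ and the vector fields $\partial_i$ are regular on $U$. As
$dx_j(\partial_i)=\delta_{ij}$, the $dx_j$ form a basis of $\Omega^1_U$.

Cover $Y$ by finitely many affine open sets on which $D_0$ is principal. Their
coordinate rings are finitely generated, and the $x_i$ and the derivatives of the
generators are regular off $D_0$. We can therefore clear all their denominators
with one multiple $D$ of $D_0$. Then, for every $y\in Y$, a local equation $t$ of
$D$ at $y$ satisfies
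\begin{equation}\label{denominators}
tx_i\in\OO_{Y,y},\qquad t\,\partial_i(\OO_{Y,y})\subset\OO_{Y,y}.
\end{equation}

Let $s\in H^0(Y,G)$. If $s=0$, then $U_s$ is empty. If not, let $Z$ be the
divisor of $s$. The variety $U_s$ is smooth and affine, and $M=\OO(U_s)$ is an
$A_d$-module whose de Rham complex is the complex of regular differential forms
on $U_s$. By Grothendieck's theorem \cite[Theorem 1]{Gro}, the regular forms on a
smooth affine variety compute its singular cohomology with complex coefficients.
Thus $h(M)=b_*(U_s)=b_c(U_s)$.

The module $M$ is the increasing union of the finite-dimensional spaces
$$F_kM=H^0\big(Y,\OO_Y(k(Z+2D))\big)\subset\CC(Y).$$
To see that this makes it a filtered $A_d$-module, fix $y\in Y$, a local equation
$f$ of $Z$ at $y$, and put $g=ft^2$. For $a\in\OO_{Y,y}$ we have
$$x_i\,\frac a{g^k}=\frac{(gx_i)\,a}{g^{k+1}},\qquad
\partial_i\Big(\frac a{g^k}\Big)=\frac{g\,\partial_ia-ka\,\partial_ig}{g^{k+1}},
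\qquad \partial_ig=t^2\partial_if+2ft\,\partial_it .$$
Both numerators belong to $\OO_{Y,y}$ by \eqref{denominators}, as required. By
the definition of the volume, $e(M)\leq\vol(G+2D)$. Lemma~\ref{weyl} finishes the
proof.
\end{proof}

\subsection{Negligible subvarieties}\label{sec negligible}
On a projective variety of dimension $d\geq1$, the volume is homogeneous of
degree $d$ and locally Lipschitz on the space of rational numerical classes
\cite[Proposition 2.2.35 and Theorem 2.2.44]{Laz}. So let $L$ be a line bundle on
a projective variety $X$, let $Y\subset X$ be a subvariety of dimension $d$, and
let $U=Y\setminus D$ be given by Proposition~\ref{affine}. Then, uniformly in
$s\in H^0(X,mL)$,
\begin{equation}\label{basic}
b_c(U_s)\leq m^d\,\vol\big(L|_Y+\tfrac2mD\big)=\vol(L|_Y)\,m^d+O(m^{d-1}).
\end{equation}
This also holds, trivially, for $d=0$.

\begin{lemma}\label{negligible}
Let $L$ be a line bundle on a projective variety $X$ of dimension $n\geq1$. The
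following estimates hold uniformly in $s\in H^0(X,mL)$.
\begin{enumerate}
\item If $W\subset X$ is locally closed, of dimension at most $d$, then
$b_c(W_s)=O(m^d)$.
\item If $U\subset X$ is a nonempty Zariski open set, then
$b_*(Z(s))=b_c(U_s)+O(m^{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use Noetherian induction on the closure $\overline W$, the empty case
being trivial. Apply Proposition~\ref{affine} to an irreducible component $Y$ of
$\overline W$, taking for $T$ the set of points of $Y$ that lie outside $W$ or on
another component. The resulting set $U$ is contained in $W$ and is open in
$\overline W$. By \eqref{triangle},
$b_c(W_s)\leq b_c(U_s)+b_c((W\setminus U)_s)$. The first term is $O(m^d)$ by
\eqref{basic}, and the second by induction.

(2) By \eqref{triangle},
$$|b_*(Z(s))-b_c(X_s)|\leq b_c(X),\qquad
|b_c(X_s)-b_c(U_s)|\leq b_c((X\setminus U)_s).$$
The last term is $O(m^{n-1})$ by (1).
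\end{proof}

\section{Computation of the $\beta$-invariant}\label{sec computation}

We can now prove Theorem~\ref{main} and Corollary~\ref{formal}. We first recall
two standard facts on big line bundles, also used in \cite{AC}. They are needed
only for the lower bound.

\begin{lemma}[Kodaira; {\cite[Proposition 2.2.6 and Corollary 2.2.10]{Laz}}]
\label{kodaira}
If $L$ is big and $A$ is any line bundle on a projective variety $X$, then
$H^0(X,qL-A)\neq0$ for all large $q$.
\end{lemma}

\begin{thm}[Fujita \cite{Fuj}; {\cite[Theorem 11.4.4]{Laz}}]\label{fujita}
Let $L$ be a big line bundle on a projective variety $X$ of dimension $n$, and
let $\ep>0$. There are a birational morphism $\pi:X'\to X$ with $X'$ smooth and
projective, an integer $p\geq1$, a globally generated line bundle $H$ and an
effective divisor $E$ on $X'$ such that
$$p\,\pi^*L=H+E,\qquad (H^n)\geq p^n(\vol(L)-\ep).$$
\end{thm}

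The usual statement provides an ample $H$. To obtain the version above, take a
very ample multiple and, if necessary, pull back to a resolution of
singularities.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound.} Let $U\subset X$ be given by Proposition~\ref{affine} with
$Y=X$ and $T=\emptyset$. By Lemma~\ref{negligible}(2) and \eqref{basic},
$$b_*(Z(s))=b_c(U_s)+O(m^{n-1})\leq\vol(L)\,m^n+O(m^{n-1})$$
uniformly in $s\in H^0(X,mL)$. This is \eqref{upper}. It proves the whole theorem
if $\vol(L)=0$.

\smallskip

\emph{Lower bound.} Suppose that $L$ is big. Fix $0<\ep<\vol(L)$, take
$\pi,p,H,E$ as in Theorem~\ref{fujita}, and let $\tau$ be a section with divisor
$E$. For each $k\geq1$, Bertini's theorem provides $\sigma_k\in H^0(X',kH)$ whose
divisor is smooth. The Gauss--Bonnet formula and the normal bundle sequence give
$$\chi(Z(\sigma_k))=\int_{X'}c(T_{X'})\,\frac{k\,c_1(H)}{1+k\,c_1(H)}
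=(-1)^{n-1}(H^n)\,k^n+O(k^{n-1}).$$
Since $b_*\geq|\chi|$, we get $b_*(Z(\sigma_k))\geq(H^n)\,k^n-O(k^{n-1})$.

It remains to bring these sections down to $X$. Let $\mathfrak c\subset\OO_X$ be
the annihilator of $\pi_*\OO_{X'}/\OO_X$. It is a nonzero coherent ideal, equal
to $\OO_X$ when $X$ is normal. Choose $A$ so ample that $\mathfrak c\otimes A$
has a nonzero section. By Lemma~\ref{kodaira}, there are an integer $q_0$ and
nonzero sections $\rho_q\in H^0(X,\mathfrak c\otimes qL)$ for $q_0\leq q<q_0+p$.
Write each large $m$ as $m=kp+q$ with $q$ in this range. As
$\mathfrak c\cdot\pi_*\OO_{X'}\subset\OO_X$, there is a nonzero
$s_m\in H^0(X,mL)$ with
$$\pi^*s_m=\sigma_k\,\tau^k\,\pi^*\rho_q .$$
Choose a nonempty Zariski open set $U\subset X$ over which $\pi$ is an
isomorphism, and which avoids $\pi(E)$ and the zeros of the finitely many
$\rho_q$. Put $U'=\pi^{-1}(U)$. Then $U_{s_m}\cong U'_{\sigma_k}$. Applying
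Lemma~\ref{negligible}(2) to $(X,L)$ and to $(X',H)$, we find
$$b_*(Z(s_m))=b_*(Z(\sigma_k))+O(m^{n-1})\geq(\vol(L)-\ep)\,m^n-O(m^{n-1}).$$
This holds for all large $m$, and $\ep$ is arbitrarily small. Together with
\eqref{upper}, it shows that $m^{-n}\sup_{Z\in|mL|}b_*(Z)$ converges to $\vol(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{formal}]
The volume has all the listed properties \cite[Section 2.2.C]{Laz}.
\end{proof}

\section{Other coefficient fields and real algebraic geometry}\label{sec fields}

The proof with rational coefficients is now complete. Ancona and Cao point out
that their results hold over any coefficient field, so we check that ours do as
well. The Euler characteristic does not depend on the field, and we recover the
total Betti number from it by means of hyperplane sections, following N.~Katz
\cite{Katz}. This uses two classical theorems.

\begin{thm}\label{lefschetz}
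Let $V\subset\PP^N$ be a smooth locally closed subvariety of dimension $d\geq1$,
and let $K$ be a field.
\begin{enumerate}
\item \textup{\cite{AF}} If $V$ is affine, then $H_i(V;K)=0$ for $i>d$.
\item \textup{\cite{HL}, \cite[Part II, Section 1.2]{GM}} For all hyperplanes
$\Lambda$ in a nonempty Zariski open subset of the dual projective space, the map
$H_i(V\cap\Lambda;K)\to H_i(V;K)$ is surjective for $i<d$.
\end{enumerate}
\end{thm}

\begin{proposition}\label{fields}
Theorem~\ref{main}, and hence Corollary~\ref{formal}, hold for Betti numbers with
coefficients in any field $K$.
\end{proposition}

\begin{proof}
Fix a sequence $s_m\in H^0(X,mL)$, and allow implied constants to depend on it.
We show by induction on $d$ that, for $U\subset Y\subset X$ as in \eqref{basic},
\begin{equation}\label{basic K}
b_c(U_{s_m};K)\leq\vol(L|_Y)\,m^d+O(m^{d-1}).
\end{equation}
The case $d=0$ is clear. Let $d\geq1$, embed $X$ in $\PP^N$ and put
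$V_m=U_{s_m}$. As $\CC$ is uncountable, there is one hyperplane $\Lambda$,
transverse to $U$, that satisfies Theorem~\ref{lefschetz}(2) for all the nonempty
$V_m$. The two parts of that theorem give
$$b_*(V_m;K)\leq|\chi(V_m)|+2\sum_{i<d}b_i(V_m;K)
\leq b_*(V_m;\Q)+2\,b_*\big((U\cap\Lambda)_{s_m};K\big).$$
All these spaces are smooth, so $b_*=b_c$ for each of them. The first term on the
right is bounded by \eqref{basic}. The second is $O(m^{d-1})$ by the proof of
Lemma~\ref{negligible}(1) for $W=U\cap\Lambda$, with the induction hypothesis in
place of \eqref{basic}. This proves \eqref{basic K}.

The proofs of Lemma~\ref{negligible} and Theorem~\ref{main} depend on the
coefficient field only through \eqref{basic}. Hence that lemma and the upper
bound hold over $K$ along every sequence of sections. The lower bound holds too,
since it involves only the sequences $(s_m)$ and $(\sigma_k)$. Finally, if no
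constant $C$ satisfied \eqref{upper} over $K$ for all large $m$, there would be
integers $m_1<m_2<\cdots$ and sections $s_{m_j}$ with
$b_*(Z(s_{m_j});K)>\vol(L)\,m_j^n+j\,m_j^{n-1}$. Setting $s_m=0$ for the other
$m$, we would obtain a sequence along which the upper bound fails.
\end{proof}

Taking $K=\Z/2$ yields a bound for real loci.

\begin{cor}
Suppose that $X$ and $L$ are defined over $\R$. Then
$$b_*(Z(\R))\leq\vol(L)\,m^n+O(m^{n-1}),$$
uniformly over the divisors $Z\in|mL|$ defined over $\R$.
\end{cor}

\begin{proof}
We have $b_*(Z(\R);\Q)\leq b_*(Z(\R);\Z/2)$ by the universal coefficient theorem,
and $b_*(Z(\R);\Z/2)\leq b_*(Z;\Z/2)$ by the Smith--Thom inequality \cite{Thom}.
Now apply Proposition~\ref{fields}.
\end{proof}

In the notation of \cite[Section 4]{AC}, this gives $\beta_\R(L)\leq\vol(L)$. The
construction of real hypersurfaces that reach this bound asymptotically
\cite[Theorem 1.7]{AC} is a separate problem, which we do not treat here.

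\begin{thebibliography}{99}

\bibitem{AGM} A.~Aizenbud, D.~Gourevitch and A.~Minchenko,
\emph{Holonomicity of relative characters and applications to multiplicity bounds
for spherical pairs}, arXiv:1501.01479.

\bibitem{AC} M.~Ancona and J.~Cao,
\emph{Invariants of big classes from asymptotic total Betti numbers},
arXiv preprint, October 2026.

\bibitem{AF} A.~Andreotti and T.~Frankel,
\emph{The Lefschetz theorem on hyperplane sections},
Ann. of Math. (2) 69 (1959), 713--717.

\bibitem{Ber} I.~N.~Bernstein,
\emph{The analytic continuation of generalized functions with respect to a
parameter}, Funct. Anal. Appl. 6 (1972), 273--285.

\bibitem{Bj} J.-E.~Bj\"ork,
\emph{Rings of differential operators}, North-Holland, 1979.

\bibitem{Fuj} T.~Fujita,
\emph{Approximating Zariski decomposition of big line bundles},
Kodai Math. J. 17 (1994), 1--3.

\bibitem{GM} M.~Goresky and R.~MacPherson,
\emph{Stratified Morse theory}, Springer, 1988.

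\bibitem{Gro} A.~Grothendieck,
\emph{On the de Rham cohomology of algebraic varieties},
Publ. Math. IH\'ES 29 (1966), 95--103.

\bibitem{HL} H.~A.~Hamm and L\^e D\~ung Tr\'ang,
\emph{Lefschetz theorems on quasi-projective varieties},
Bull. Soc. Math. France 113 (1985), 123--142.

\bibitem{Katz} N.~M.~Katz,
\emph{Sums of Betti numbers in arbitrary characteristic},
Finite Fields Appl. 7 (2001), 29--44.

\bibitem{Laz} R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{MPT} L.~Maxim, L.~P\u{a}unescu and M.~Tib\u{a}r,
\emph{Vanishing cohomology and Betti bounds for complex projective
hypersurfaces}, Ann. Inst. Fourier 72 (2022), 1705--1731.

\bibitem{PZZ} X.~Pan, D.~Zhang and X.~Zhang,
\emph{Asymptotic Betti bounds for hypersurfaces in a singular variety},
arXiv:2601.20179.

\bibitem{Thom} R.~Thom,
\emph{Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles},
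in Differential and combinatorial topology, Princeton Univ. Press, 1965, 255--265.

\bibitem{WZ} D.~Wan and D.~Zhang,
\emph{Betti number bounds for varieties and exponential sums},
arXiv:2501.12623.

\end{thebibliography}

\end{document}
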